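\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\mathbf{k}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Slice rank of spaces of matrices of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a linear space of matrices of generic rank $r$, regarded as a trilinear form, has slice rank at most $\lfloor 3r/2\rfloor$. This holds over every field and is optimal for every $r$. The argument extends to nonlinear families of matrices. It shows that over an algebraically closed field the slice rank of a trilinear form is at most $9/5$ times its geometric rank, so the factor $2$ of Adiprasito--Kazhdan--Ziegler and Cohen--Moshkovitz is not optimal. The triality tensor shows that the best factor is at least $8/5$, and we prove that $8/5$ is valid up to geometric rank five.
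\end{abstract}

\maketitle

\section{Introduction}

An old problem in linear algebra asks to what extent the low rank of a space of matrices is explained by a block of zeros. The problem becomes symmetric if the space is regarded as a trilinear form $T:A\times B\times C\to\kk$, the matrices being the bilinear forms $T_a=T(a,\cdot,\cdot)$. The largest block of zeros is then measured by the \emph{slice rank} \cite{ST}: this is the least value of
$$\codim A'+\codim B'+\codim C'$$
over the subspaces such that $T$ vanishes on $A'\times B'\times C'$. We write $\SR_\kk(T)$ for the slice rank over $\kk$, and $\SR(T)$ for the slice rank over the algebraic closure $\kb$.

We compare it with two invariants, both computed over $\kb$:
\begin{itemize}
\item the \emph{generic rank} $r$, which is the largest rank of a matrix $T_a$;
\item the \emph{geometric rank} $\GR(T)$ of \cite{KMZ}, which is the codimension of $\{(a,b): T(a,b,\cdot)=0\}$ in $A\times B$. It is at most $r$, and at most $\SR(T)$.
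\end{itemize}
The known upper bounds for the slice rank are
\begin{equation}\label{known}
\SR(T)\le 2r \qquad\text{and}\qquad \SR(T)\le 2\GR(T).
\end{equation}
The first goes back to Flanders \cite{Fl}. The second, which implies it, was proved by Adiprasito, Kazhdan and Ziegler \cite[\S5]{AKZ}, adapting an argument of Schmidt \cite{Sc}, and independently by Cohen and Moshkovitz \cite[\S3]{CM}. It is the geometric step in their proofs that a biased trilinear form over a finite field has small slice rank. For further results over non-closed fields see \cite{La,Ch}, and for the study of tensors of small geometric rank see \cite{GL,Ge,DPW}.

These results leave open whether the factor $2$ is needed in either inequality. There is a reason to think that it might be. If one requires $A'=A$, the minimum above becomes the noncommutative rank \cite{FR}. This is still at most $2r$, and Derksen and Makam \cite{DM} used Koszul maps to show that here the factor $2$ cannot be lowered.

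\medskip\noindent\emph{Examples} (see section \ref{equiv} for details).
\begin{enumerate}
\item The skew-symmetric $3\times3$ matrices have generic rank $2$ and slice rank $3$.
\item The triality tensor, which is the multiplication of the split octonions, has geometric rank $5$ and slice rank $8$.
\end{enumerate}

\medskip
Our main result is that the first example gives the worst possible ratio among all spaces of bounded rank.

\begin{thmA}
Let $T$ be a trilinear form of generic rank $r$ over an arbitrary field $\kk$. Then
$$\SR_\kk(T)\le\lfloor 3r/2\rfloor .$$
For every $\kk$ and every $r$ there is a form for which equality holds.
\end{thmA}

The method also applies when the matrices of low rank form a nonlinear variety.

\begin{thmB}
Every trilinear form satisfies
$$\SR(T)\le\tfrac95\GR(T).$$
Let $s(g)$ be the largest slice rank of a form over $\kb$ of geometric rank at most $g$. Then $\lfloor 8g/5\rfloor\le s(g)\le\lfloor 9g/5\rfloor$, and $s(g)=\lfloor 8g/5\rfloor$ for $g\le5$.
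\end{thmB}

Thus the best constant in the first inequality of \eqref{known} is $3/2$, and the constant $2$ is not optimal in the second. We do not determine the best constant in the second inequality: we only place it between $8/5$ and $9/5$. The values $s(g)$ for $g\le3$ were known over $\mathbb C$ from the classifications in \cite{GL,Ge}.

The proofs of \eqref{known} use the kernel and cokernel of a single matrix. We use a pair of matrices, the second being tangent at the first to the low rank locus. For such a pair, one of the two common kernels is large. Letting the pair vary, we obtain a family of low rank matrices in another direction of the tensor, and the block of zeros is found there.

\medskip\noindent\emph{Overview:} Section \ref{prelim} recalls the tangent space argument behind \eqref{known}. Section \ref{pairs} contains two lemmas on pairs of matrices. We apply them to linear spaces in section \ref{linear}, and to nonlinear families in section \ref{nonlinear}. In section \ref{equiv} we obtain the lower bounds from equivariant spaces of matrices.

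\section{Preliminaries}\label{prelim}

\subsection{Notation}
All vector spaces are finite dimensional and the characteristic is arbitrary. We work over $\kb$ except where $\kk$ is mentioned. A subvariety is an irreducible locally closed subset.

For $a\in A$, let $K_B(a)\subset B$ and $K_C(a)\subset C$ be the two kernels of $T_a$. Both have codimension $\rank T_a$. For $b\in B$ we define $K_A(b)$ and $K_C(b)$ in the same way from $T(\cdot,b,\cdot)$.

A closed subvariety $X\subset A$ has \emph{type} $(c,r)$ if it has codimension $c$ and the largest rank of $T_a$ for $a\in X$ is $r$. This rank is attained on a dense open subset of $X$. We use the same terminology for subvarieties of $B$ and $C$.

\subsection{Geometric rank}
The following description is \cite[Theorem 3.1]{KMZ}.

\begin{lemma}\label{gr}
$\GR(T)$ is the least value of $c+r$, where $(c,r)$ is the type of a closed subvariety of $A$. It is attained by a cone.
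\end{lemma}

\begin{proof}
Over the locus $A_r=\{a:\rank T_a=r\}$, the set $\{(a,b):T(a,b,\cdot)=0\}$ is a vector bundle whose fibers have codimension $r$ in $B$. So $\GR(T)$ is the minimum of $r+\codim A_r$ over the nonempty loci. A subvariety of type $(c,r)$ has a dense open subset in $A_r$, so $c\ge\codim A_r$. Equality holds for the closure of a component of $A_r$ of maximal dimension. This closure is a cone, since the connected group of nonzero scalars preserves $A_r$.
\end{proof}

\subsection{Rank neutral directions}
Following the terminology of Draisma \cite{Dr}, the space of \emph{rank neutral directions} at $a\in A$ is
$$N(a)=\{u\in A:\ T_u \text{ vanishes on } K_B(a)\times K_C(a)\}.$$
It contains $a$. The next lemma is the argument of \cite[\S5]{AKZ} and \cite[Proposition 3.4]{CM}.

\begin{lemma}\label{single}
Let $X\subset A$ have type $(c,r)$, and let $a\in X$ with $\rank T_a=r$. Then $N(a)$ contains the Zariski tangent space $\mathrm T_aX$, and
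$$\SR(T)\le c+2r.$$
If $T$ and $a$ are defined over $\kk$, then $\SR_\kk(T)\le c+2r$.
\end{lemma}

\begin{proof}
Choose bases in which $T_a=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. For $i,j>r$, the minor with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ vanishes on $X$. Its differential at $a$ sends $u$ to the $(i,j)$ entry of $T_u$. Hence $\mathrm T_aX\subset N(a)$, and $\codim N(a)\le c$. By definition $T$ vanishes on $N(a)\times K_B(a)\times K_C(a)$. These three subspaces are defined over $\kk$ when $T$ and $a$ are.
\end{proof}

\section{Pairs of matrices}\label{pairs}

\subsection{A first example}
Let $T$ be the determinant on $A=B=C=\kb^3$. For $a\neq0$, Lemma \ref{single} gives the block $A\times\langle a\rangle\times\langle a\rangle$, of total codimension $4$. This block cannot be enlarged, although the slice rank is $3$. So we cannot hope to improve \eqref{known} by adjusting the block that comes from one matrix.

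The number $3$ does appear as the codimension of the common kernel of two general matrices. This suggests considering, for any $T$, the functions
$$\sigma_B(a,a')=\codim\big(K_B(a)\cap K_B(a')\big),\qquad
\sigma_C(a,a')=\codim\big(K_C(a)\cap K_C(a')\big).$$
They are the ranks of the maps $B\to C^*\oplus C^*$ and $C\to B^*\oplus B^*$ given by $T_a$ and $T_{a'}$. In particular they are lower semicontinuous, and they depend only on the span of $a$ and $a'$.

\subsection{From common kernels to blocks of zeros}

\begin{lemma}\label{transfer}
Let $W\subset A\times A$ be a subvariety of codimension $w$. Suppose that $\sigma_B\le\sigma$ on $W$, or that $\sigma_C\le\sigma$ on $W$. Then
$$\SR(T)\le w+\sigma.$$
If $W=A\times A$ and $T$ is defined over an infinite field $\kk$, then $\SR_\kk(T)\le\sigma$.
\end{lemma}

\begin{proof}
By symmetry we may suppose $\sigma_B\le\sigma$. After decreasing $\sigma$ and replacing $W$ by a dense open subset, we have $\sigma_B=\sigma$ on $W$. Then
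$$P=\{(a,a',b)\in W\times B:\ b\in K_B(a)\cap K_B(a')\}$$
is a vector bundle over $W$. It is irreducible, and
$$\dim P=2\dim A-w+\dim B-\sigma.$$

Let $Y\subset B$ be the closure of the image of $P$, and let $(c',r')$ be its type. The triples for which $T(\cdot,b,\cdot)$ has rank $r'$ form a dense open subset $P^\circ$ of $P$. The condition $b\in K_B(a)$ is equivalent to $a\in K_A(b)$, so the fiber of $P^\circ\to Y$ over $b$ is contained in $K_A(b)\times K_A(b)$. Therefore
$$\dim P\le(\dim B-c')+2(\dim A-r').$$
Comparing the two formulas gives $c'+2r'\le w+\sigma$. Now apply Lemma \ref{single} to $Y$, with the roles of $A$ and $B$ exchanged.

For the last statement, choose a $\sigma\times\sigma$ minor of the map $B\to C^*\oplus C^*$, in $\kk$-bases, which is not identically zero on $A\times A$. Let $\Omega$ be the open set where it does not vanish. By Cramer's rule, the part of $P$ over $\Omega$ is isomorphic over $\kk$ to the product of $\Omega$ with an affine space. Since $\kk$ is infinite, $P^\circ$ contains a $\kk$-point $(a,a',b)$. Apply Lemma \ref{single} to $Y$ at the point $b$.
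\end{proof}

\subsection{Neutral pairs}
For two matrices of rank $r$, the numbers $\sigma_B$ and $\sigma_C$ can both be as large as $2r$. This does not happen when one matrix is a rank neutral direction at the other.

\begin{lemma}\label{neutral}
If $a'\in N(a)$, then
$$\sigma_B(a,a')+\sigma_C(a,a')\le 2\rank T_a+\rank T_{a'}.$$
\end{lemma}

\begin{proof}
Let $\beta$ and $\gamma$ be the ranks of the restrictions of $T_{a'}$ to $K_B(a)\times C$ and to $B\times K_C(a)$. Then
$$\sigma_B(a,a')=\rank T_a+\beta,\qquad \sigma_C(a,a')=\rank T_a+\gamma.$$
Let $I$ be the image of $T_{a'}:B\to C^*$. The restriction map $I\to K_C(a)^*$ has rank $\gamma$. Since $a'\in N(a)$, its kernel contains the image of $K_B(a)$, which has dimension $\beta$. So $\beta+\gamma\le\dim I=\rank T_{a'}$.
\end{proof}

\section{Linear spaces of bounded rank}\label{linear}

\subsection{The upper bound in Theorem A}\label{proofA}
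Let $T$ have generic rank $r$, so that $A$ has type $(0,r)$. By Lemma \ref{single}, $N(a)=A$ whenever $\rank T_a=r$. Lemma \ref{neutral} then shows that a general pair $(a,a')$ satisfies
$$\sigma_B(a,a')+\sigma_C(a,a')\le3r.$$
Both functions attain their maximum at a general pair, so one of them is at most $\lfloor3r/2\rfloor$ on all of $A\times A$. If $\kk$ is infinite, Lemma \ref{transfer} gives $\SR_\kk(T)\le\lfloor3r/2\rfloor$.

If $\kk$ is finite, we specialize from $\kk(t)$, as in \cite[\S2]{AKZ}. The generic rank does not change under field extension. So over $\kk(t)$ the form $T$ vanishes on a product of three subspaces of total codimension at most $\lfloor3r/2\rfloor$. For a subspace $U\subset\kk(t)^n$, the module $U\cap\kk[t]^n$ is a direct summand of $\kk[t]^n$, because the quotient is torsion free. Its reduction modulo $t$ is therefore a subspace of $\kk^n$ of the same dimension as $U$. The form $T$ vanishes on the product of the three reductions. \qed

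\subsection{A refinement by the first Chern class}
Suppose $\dim A\ge2$. As in \cite{EH}, the space of matrices defines a morphism of sheaves
$$\psi:B\otimes\cO_{\PP A}\longrightarrow C^*\otimes\cO_{\PP A}(1).$$
Its image $\cE$ is torsion free of rank $r$.

\begin{prop}\label{chern}
Let $d=c_1(\cE)$. Then $\SR(T)\le r+\min(d,r-d)$.
\end{prop}

\begin{proof}
Let $\cK$ be the kernel of $\psi$. The sheaf $\cE$ is locally free outside a closed subset of codimension at least two. A general line $L$ avoids this subset, so
$$0\to\cK|_L\to B\otimes\cO_L\to\cE|_L\to0$$
is an exact sequence of vector bundles. Thus $\cK|_L=\bigoplus_i\cO_L(-k_i)$, with $\dim B-r$ summands, $k_i\ge0$ and $\sum_i k_i=d$. At most $d$ of the $k_i$ are nonzero, so $H^0(\cK|_L)$ has codimension at most $r+d$ in $B$. This subspace lies in $K_B(a)$ for every $[a]\in L$. Hence $\sigma_B\le r+d$ at a general pair, and Lemma \ref{transfer} gives $\SR(T)\le r+d$.

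The image $\cE'$ of the transposed morphism $C\otimes\cO\to B^*\otimes\cO(1)$ is a subsheaf of $\cE^\vee(1)$ of the same rank. So $c_1(\cE')\le r-d$, and the same argument gives $\SR(T)\le r+(r-d)$.
\end{proof}

In particular, $\SR(T)=3r/2$ is possible only when $c_1(\cE)=r/2$.

\section{Nonlinear families and geometric rank}\label{nonlinear}

\subsection{Tangent pairs}
When $X$ is not linear, a general pair of its points need not be neutral. We can make it neutral at the cost of $\codim X$ equations.

\begin{prop}\label{tangent}
If $X\subset A$ has type $(c,r)$, then
$$\SR(T)\le3c+\lfloor3r/2\rfloor.$$
\end{prop}

\begin{proof}
Let $X^\circ$ be the dense open set of smooth points $a\in X$ with $\rank T_a=r$. Consider the set
$$\{(a,a')\in X^\circ\times X:\ a'-a\in\mathrm T_aX\}.$$
It is the zero locus of a section of the rank $c$ vector bundle with fibers $A/\mathrm T_aX$. It is nonempty, since it contains the diagonal. Let $W$ be one of its irreducible components. By Krull's principal ideal theorem $\dim W\ge2\dim X-c$, so $W$ has codimension at most $3c$ in $A\times A$.

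Let $(a,a')\in W$. By Lemma \ref{single}, $N(a)$ contains $a'-a$. It also contains $a$, hence $a'$. As $a'\in X$ we have $\rank T_{a'}\le r$, and Lemma \ref{neutral} gives $\sigma_B+\sigma_C\le3r$ on $W$. Since $W$ is irreducible, $\sigma_B$ and $\sigma_C$ attain their maxima on $W$ at a common point. So one of them is at most $\lfloor3r/2\rfloor$ on all of $W$, and Lemma \ref{transfer} concludes the proof.
\end{proof}

\begin{coro}\label{ninefifths}
$\SR(T)\le\frac95\GR(T)$.
\end{coro}

\begin{proof}
By Lemma \ref{gr} there is a subvariety of type $(c,r)$ with $c+r=\GR(T)$. Add three times the inequality of Lemma \ref{single} to twice that of Proposition \ref{tangent}:
\[5\SR(T)\le3(c+2r)+(6c+3r)=9(c+r).\qedhere\]
\end{proof}

\subsection{Secant pairs}
In small geometric rank it is better to use secant lines.

\begin{prop}\label{secant}
Let $X\subset A$ be a cone of type $(c,r)$ which is not a linear subspace. Then $\SR(T)\le2c+2r-2$.
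\end{prop}

\begin{proof}
Put $W_0=X\times X$ and
\begin{align*}
W_1&=\overline{\{(a+ta',\,a'):\ (a,a')\in W_0,\ t\in\kb\}},\\
W_2&=\overline{\{(u,\,u'+tu):\ (u,u')\in W_1,\ t\in\kb\}}.
\end{align*}
These are irreducible closed sets, with $W_0\subset W_1\subset W_2$ and $W_1\subset A\times X$. The inequality $\sigma_B\le2r$ holds on $W_0$. It is preserved by changing the basis of the span of a pair and by taking closures, so it holds on $W_2$.

Since the cone $X$ is not linear, there are $a,a'\in X$ with $a+a'\notin X$. Then $(a+a',a')$ lies in $W_1\setminus W_0$, and $(a,a'+a)$ lies in $W_2\setminus W_1$. So $W_2$ has codimension at most $2c-2$. Apply Lemma \ref{transfer} to $W_2$.
\end{proof}

\begin{coro}\label{small}
If $g=\GR(T)\le5$, then $\SR(T)\le\lfloor8g/5\rfloor$.
\end{coro}

\begin{proof}
Take a cone $X$ of type $(c,r)$ with $c+r=g$. If $X$ is linear, apply \S\ref{proofA} to the restriction of $T$ to $X\times B\times C$. This gives $\SR(T)\le c+3r/2\le3g/2$. Otherwise Proposition \ref{secant} gives $\SR(T)\le2g-2$, which is at most $8g/5$ for $g\le5$.
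\end{proof}

\subsection{Other fields}
Over a perfect field one has $\SR_\kk(T)\le\frac32\SR(T)$, by results of Derksen \cite{De}; see \cite[Proposition 3.2]{CM} for this formulation. Over $\mathbb F_q$, the \emph{analytic rank} $\AR(T)$ is defined by letting $q^{-\AR(T)}$ be the proportion of rational pairs $(a,b)$ with $T(a,b,\cdot)=0$. It satisfies $\AR(T)\ge(1-\log_q3)\GR(T)$, by \cite[\S4]{AKZ}. Combining these two facts with Corollary \ref{ninefifths}, we lower the factor $3$ of \cite{AKZ,CM} to $27/10$.

\begin{coro}
If $\kk$ is perfect, then $\SR_\kk(T)\le\frac{27}{10}\GR(T)$. If $\kk=\mathbb F_q$ with $q>3$, then
$$\SR_\kk(T)\le\frac{27}{10}\cdot\frac{\AR(T)}{1-\log_q3}.$$
\end{coro}

\section{Equivariant tensors of large slice rank}\label{equiv}

\subsection{General set-up}
The two tensors of this section are classical, and we claim no novelty for the values of their ranks. We compute them in a way that is valid in every characteristic.

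Symmetry is used twice. First, the rank of an equivariant matrix of linear forms is constant along orbits, as in \cite[Proposition 1]{LM}, so it can be computed at one point. Second, a torus reduces the slice rank to a covering problem. The next lemma is a version of an observation of Sawin and Tao \cite{ST}.

Call bases of $A,B,C$ \emph{separated} if there is a torus acting diagonally in these bases and preserving $T$, whose characters on each of the three bases are pairwise distinct. Write $T$ as a polynomial in the corresponding coordinates.

\begin{lemma}\label{cover}
In separated bases, $\SR(T)$ is the least size of a set of variables that meets every monomial of $T$.
\end{lemma}

\begin{proof}
The triples $(A',B',C')$ of given dimensions on which $T$ vanishes form a closed subset of a product of Grassmannians, stable under the torus. If this subset is nonempty, it contains a fixed point by Borel's theorem. Since the characters are distinct, a fixed triple consists of coordinate subspaces. Finally, $T$ vanishes on such a triple exactly when every monomial contains one of the variables that have been set to zero.
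\end{proof}

A direct sum of forms with separated bases again has separated bases. Indeed, take the product of the given tori and of the tori that act on the three factors of a single summand by scalars $(\lambda,\mu,\lambda^{-1}\mu^{-1})$. So the slice rank is additive on such sums, a special case of a theorem of Gowers \cite{Go}. The generic rank and the geometric rank are additive by their definitions.

\subsection{Example: the determinant}
Let $D$ be the determinant on three copies of $\kk^3$. The group $SL_3$ preserves $D$ and is transitive on nonzero vectors, so $D_a$ has rank $2$ for all $a\ne0$. The diagonal torus separates the standard bases. There are six monomials and each variable occurs in two of them, so $\SR(D)=3$.

Let $U$ be the form $abc$ on three lines. Its generic rank and its slice rank are $1$. For $r=2m+\epsilon$ with $\epsilon\in\{0,1\}$, the form
$$D_r=D^{\oplus m}\oplus U^{\oplus\epsilon}$$
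has generic rank $r$, and $\SR_\kk(D_r)\ge\SR(D_r)=3m+\epsilon=\lfloor3r/2\rfloor$. Together with \S\ref{proofA}, this proves Theorem A. \qed

\subsection{Example: triality}
Let $E$ have basis $e_1,\dots,e_4$, and put
$$A=E\oplus E^*,\qquad B=\Lambda^{\rm even}E,\qquad C=(\Lambda^{\rm odd}E)^*.$$
All three spaces have dimension $8$. Let $S$ be the $GL(E)$-invariant form given by Clifford multiplication,
$$S\big((e,f),b,\gamma\big)=\gamma\,(e\wedge b+\iota_fb),$$
where $\iota_f$ denotes contraction with $f$. It is well known that this multiplication has half rank at isotropic vectors; see for example \cite[\S8]{LM}.

\begin{prop}
$\SR(S)=8$ and $\GR(S)=5$.
\end{prop}

\begin{proof}
The diagonal torus of $GL(E)$ separates the standard bases. For each subset $I\subset\{1,2,3,4\}$ and each index $i$, exactly one of $e_i$ and $e_i^*$ acts nontrivially on $e_I$, and it adds $i$ to $I$ or removes it. So $S$ has $32$ monomials, indexed by the pairs $(i,I)$ with $|I|$ even, and each of the $24$ variables occurs in four of them. By Lemma \ref{cover}, $\SR(S)=8$.

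The group $GL(E)$ is transitive on the pairs $(e,f)$ with $e\ne0$, $f\ne0$ and $f(e)=0$. These pairs are dense in the irreducible quadric $Q=\{f(e)=0\}$. So it suffices to compute the rank at $(e_1,e_2^*)$. This element acts only on the first factor of $\Lambda E=\Lambda\langle e_1,e_2\rangle\otimes\Lambda\langle e_3,e_4\rangle$, by
$$1\mapsto e_1,\qquad e_1\wedge e_2\mapsto-e_1,\qquad e_1\mapsto0,\qquad e_2\mapsto1+e_1\wedge e_2.$$
It has rank one on the even part and rank one on the odd part of that factor, hence rank $2+2$ on $B$. Thus $Q$ has type $(1,4)$, and $\GR(S)\le5$. Corollary \ref{ninefifths} gives $\GR(S)\ge40/9>4$.
\end{proof}

Write $g=5m+j$ with $0\le j\le4$. For these values of $j$ we have $\lfloor3j/2\rfloor=\lfloor8j/5\rfloor$. So $S^{\oplus m}\oplus D_j$ has geometric rank at most $g$ and slice rank $\lfloor8g/5\rfloor$. Together with Corollaries \ref{ninefifths} and \ref{small}, this proves Theorem B. \qed

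\subsection{Problem: the best constant for geometric rank}
For the quadric $Q$ above, Lemma \ref{single} and Proposition \ref{tangent} both give the bound $9$. Only the secant construction gives the correct value $8$, and in general we have shown that it saves two slices rather than a number proportional to $c$.

\begin{question}
Does every trilinear form satisfy $\SR(T)\le\frac85\GR(T)$?
\end{question}

\begin{remark}
A positive answer would contain Hurwitz's bound on the dimension $n$ of a real algebra with a multiplicative Euclidean norm. Let $T$ be the complexification of $\langle ab,c\rangle$. Multiplication by an isotropic vector has isotropic image, so $\GR(T)\le1+n/2$. In any unitary bases, $T$ has squared norm $n^2$ and each coordinate slice has squared norm $n$. Choosing unitary bases adapted to a block of zeros, we get $\SR(T)=n$. The proposed inequality then implies $n\le\frac85(1+n/2)$, that is, $n\le8$.
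\end{remark}

\end{document}
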